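\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sq}{[0,1]^2}
\newcommand{\one}{\mathbf{1}}

\title{Increasing subsequences of permutations sampled from\\ an arbitrary pre-permuton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the size $L_N$ of the largest increasing subset among $N$ points sampled from any probability measure on the unit square with atomless marginals. Let $\kappa(N)$ be the largest number of rectangles of mass at least $1/N$ that can be placed in increasing position. Up to universal constants, we bound $\bE[L_N]$ from below by $\kappa(N)$ and from above by an explicit expression in $\kappa$, and we show that both bounds are optimal for every function $\kappa$ that can occur. It follows that $\bE[L_N]$ has order $N^\theta$ if and only if $\kappa(N)$ does, and that for every measure the two are comparable at all but a small proportion of scales. For the divergent densities studied by Dubach, we remove the logarithmic factors from the known estimates and prove strong laws of large numbers. The main tool is a covering of increasing sets by nested grids adapted to the measure.
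\end{abstract}

\section{Introduction}

\subsection{Permutations sampled from a measure on the square}

A \emph{pre-permuton} is a Borel probability measure $\mu$ on $\sq$ whose marginals have no atoms. It is a \emph{permuton} if both marginals are uniform. Draw $N$ independent points from $\mu$, read them from left to right, and record the ranks of their heights. This gives a random permutation $\mathrm{Sample}_N(\mu)$, which is uniform when $\mu$ is the Lebesgue measure. When $\mu$ has a density $\rho$, we write $\mu=\mu_\rho$, and the permutation is said to be \emph{locally uniform}. We refer to \cite{BFW26} for a survey of these models.

A set of points is \emph{increasing} if, of any two of its points, one lies strictly above and to the right of the other. The length of the longest increasing subsequence of $\mathrm{Sample}_N(\mu)$ equals the size of the largest increasing subset of the sampled points. We denote it by $L_N(\mu)$, or simply $L_N$.

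\subsection{Growth of the longest increasing subsequence}

The uniform case is Ulam's problem, solved by Vershik and Kerov and, for the lower bound, by Logan and Shepp.

\begin{theorem}[\cite{VK77,LS77}]\label{th:ulam}
If $\mu$ is the Lebesgue measure, then $\bE[L_N]/\sqrt N\to2$.
\end{theorem}

For a function $f\ge0$ on $\sq$, let
\[
J(f):=\sup_\gamma\int_0^1\sqrt{\gamma'(x)\,f(x,\gamma(x))}\,dx ,
\]
where $\gamma$ ranges over the non-decreasing right-continuous maps from $[0,1]$ to itself. Deuschel and Zeitouni showed that this functional governs regular densities.

\begin{theorem}[\cite{DZ95}, Theorem 2]\label{th:DZ}
If $\rho$ is a positive $C^1$ probability density on $\sq$, then $L_N(\mu_\rho)/\sqrt N\to2J(\rho)$ in probability.
\end{theorem}

See \cite{CEH14} for continuous densities and \cite{Sjo23} for the whole Robinson--Schensted shape. Unbounded densities can produce much longer subsequences, as Dubach showed for three types of divergence. Throughout, $d:=(1-x)+(1-y)$ is the distance to the north-east corner.

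\begin{theorem}[\cite{Dub23}, Theorems 2.1--2.3]\label{th:dubach}
Let $\rho$ be a probability density, continuous off $(1,1)$ in cases (A) and (B), and off the diagonal in case (C). Up to factors that are powers of $\log N$, the order of $\bE[L_N(\mu_\rho)]$ is:
\begin{enumerate}[label=(\Alph*)]
\item $\sqrt N$, if $\rho=\Theta(d^\alpha)$ as $d\to0$, where $\alpha>-2$;
\item $N^{1/\beta}$, if $\rho=\Theta\big(d^{-p}\exp(-c|x-y|d^{-p})\big)$ as $d\to0$, where $1<\beta<2$, $p=\frac\beta{\beta-1}$ and $c>0$;
\item $N^{1/(\alpha+2)}$, if $\rho=\Theta(|x-y|^\alpha)$ as $|x-y|\to0$, where $-1<\alpha<0$.
\end{enumerate}
\end{theorem}

Whether the logarithmic factors are needed was left open in \cite[Section 2.4]{Dub23}. Since then, precise results have been obtained for other specific families. Borga and Dubach \cite{BD26} found the order of growth, up to constants, for Luce permutations with non-increasing weights and for samples of the associated permutons. Under a convexity assumption, they also proved a law of large numbers in the $\sqrt N$ regime. For the Brownian separable permutons, the power-law bounds of \cite{BDG24} were sharpened to a scaling limit in \cite{ABBDS25}. For a general pre-permuton, the limit of $L_N/N$ is the largest mass of an increasing set \cite{Dub24}, which does not give the order of growth when it is zero.

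The purpose of this paper is to estimate $\bE[L_N(\mu)]$ with no assumption on $\mu$, and to find the first-order asymptotics in the three cases of Theorem~\ref{th:dubach}.

\section{Our results}

\subsection{Notation}

A \emph{rectangle} is a product of two non-empty intervals. A sequence of rectangles $R_1,\dots,R_k$ is \emph{increasing} if, for $i<j$, every point of $R_i$ lies weakly below and to the left of every point of $R_j$. All our measures have atomless marginals, so the sides of rectangles are null sets. The \emph{profile} of a finite measure $\mu$ is the function
\[
\kappa_\mu(t):=\max\big\{k:\ \text{there is an increasing sequence of $k$ rectangles, each of mass at least }1/t\big\},\qquad t>0 .
\]
For instance, the Lebesgue measure has profile $\lfloor\sqrt t\rfloor$, and the uniform measure on the diagonal has profile $\lfloor t\rfloor$. For a pre-permuton, $\kappa_\mu(t)=0$ if $t<1$, and $1\le\kappa_\mu(t)\le t$ otherwise. We also set
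\[
\kappa^*_\mu(N):=\inf_{M\ge0}\ \frac{\kappa_\mu(1)+\kappa_\mu(2)+\kappa_\mu(4)+\dots+\kappa_\mu(2^M)}{\log_2(1+2^M/N)} ,
\]
where $M$ ranges over the integers. We write $u\asymp v$ when $u/v$ lies between two positive universal constants. The constants in $\cO$ and $\Theta$ may depend on the measure, and $C$ denotes a constant whose value may change from line to line.

\subsection{First moment estimates for arbitrary pre-permutons}

Our main result compares the longest increasing subsequence with the profile.

\begin{theorem}\label{th:main}
For every pre-permuton $\mu$ and every $N\ge1$,
\[
(1-e^{-1})\,\kappa_\mu(N)\ \le\ \bE[L_N(\mu)]\ \le\ 24\,\kappa^*_\mu(N)\ \le\ 48\sum_{j\ge0}\kappa_\mu(N/2^j).
\]
\end{theorem}

The two sides usually have the same order, in the following precise senses.

\begin{corollary}\label{cor:main}
Let $\mu$ be a pre-permuton.
\begin{enumerate}[label=(\roman*)]
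\item Let $\varphi:[1,\infty)\to(0,\infty)$ satisfy $\varphi(s)\le C(s/t)^\delta\varphi(t)$ for some $C,\delta>0$ and all $s\le t$. An example is $\varphi(t)=t^\theta\log(2t)^\gamma$ with $\theta>0$ and $\gamma\in\bR$. Then
\[
\bE[L_N]=\Theta(\varphi(N))\quad\Longleftrightarrow\quad\kappa_\mu(N)=\Theta(\varphi(N)),
\]
and the same equivalence holds with $\cO$ in place of $\Theta$.
\item For all $n\ge1$ and $A>0$, at most $384\,n/A$ of the integers $0\le m<n$ satisfy $\bE[L_{2^m}]>A\,\kappa_\mu(2^m)$.
\item For $N\ge16$ we have $\bE[L_N]\le C\kappa_\mu(N)\log N/\log\log N$, with $C$ universal. In particular $\bE[L_N]$ and $\kappa_\mu(N)$ always have the same upper and lower growth exponents.
\end{enumerate}
\end{corollary}

As an illustration, suppose that every square of side $s$ has mass $\cO(s^D)$. A rectangle of mass at least $1/t$ then has a side of length at least a constant times $t^{-1/D}$. The widths and heights in an increasing sequence add up to at most $2$. Hence $\kappa_\mu(t)=\cO(t^{1/D})$ and $\bE[L_N]=\cO(N^{1/D})$, whether or not $\mu$ has a density. The choice $D=\alpha+2$ covers case (C).

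One might hope that $\bE[L_N]\asymp\kappa_\mu(N)$ holds without exception. This is false. In fact, whatever the profile, neither $\kappa_\mu$ nor $\kappa_\mu^*$ can be improved in Theorem~\ref{th:main}.

\begin{theorem}\label{th:optimal}
For every pre-permuton $\mu$ there are permutons $\mu^-$ and $\mu^+$ such that, for all $N\ge1$,
\[
\kappa_{\mu^-}(N)\asymp\kappa_{\mu^+}(N)\asymp\kappa_\mu(N),\qquad
\bE[L_N(\mu^-)]\asymp\kappa_\mu(N),\qquad
\bE[L_N(\mu^+)]\asymp\kappa^*_\mu(N).
\]
Moreover, there is a permuton for which the bound of Corollary~\ref{cor:main}(iii) is attained, up to a constant factor, for infinitely many $N$.
\end{theorem}

\subsection{Laws of large numbers for divergent densities}

We return to the setting of Theorem~\ref{th:dubach}. The almost sure limits below hold under any coupling of the samples. For a divergence at the corner, the profile determines exactly when the formula of Deuschel and Zeitouni remains valid.

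\begin{theorem}\label{th:corner}
Let $\rho$ be a probability density that is continuous on $\sq\setminus\{(1,1)\}$, and let $\mu_\delta$ be the restriction of $\mu_\rho$ to $[1-\delta,1]^2$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $J(\rho)<\infty$ and $L_N(\mu_\rho)/\sqrt N\to2J(\rho)$ almost surely;
\item $\lim_{\delta\to0}\limsup_{t\to\infty}\kappa_{\mu_\delta}(t)/\sqrt t=0$.
\end{enumerate}
They hold if $\rho=\cO(d^\alpha)$ as $d\to0$ for some $\alpha>-2$. In particular they hold in case (A), where $\bE[L_N]\sim2J(\rho)\sqrt N$.
\end{theorem}

In the two other cases the limit involves a time constant. Let $h\ge0$ be locally integrable on $\bR$. Denote by $g_T(h)$ the expected size of the largest increasing subset of a Poisson process with intensity $h(y-x)$ on $[0,T]^2$. This is non-decreasing and superadditive in $T$, so we may define
\[
g(h):=\sup_{T>0}\frac{g_T(h)}T=\lim_{T\to\infty}\frac{g_T(h)}T .
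\]
We put $G(v):=g\big(w\mapsto ve^{-|w|}\big)$ for $v>0$, and $c_\alpha:=g\big(w\mapsto|w|^\alpha\big)$ for $-1<\alpha<0$. These numbers are positive, and they are finite by \eqref{eq:gbounds} below.

\begin{theorem}\label{th:pinched}
In case (B), $\bE[L_N(\mu_\rho)]=\Theta(N^{1/\beta})$. With the same parameters, suppose that $\rho=a(x,y)\,d^{-p}\exp(-c|x-y|d^{-p})$, where $a$ is bounded and tends to $a_0>0$ at $(1,1)$. Then, almost surely and in expectation,
\[
\frac{L_N(\mu_\rho)}{N^{1/\beta}}\longrightarrow\frac{\beta-1}{2\beta}\,a_0^{1/\beta}\,c^{1-2/\beta}\int_0^\infty\frac{G(v)}{v^{1+1/\beta}}\,dv\ \in(0,\infty).
\]
\end{theorem}

\begin{theorem}\label{th:diagonal}
In case (C), $\bE[L_N(\mu_\rho)]=\Theta(N^{1/(\alpha+2)})$. With the same parameter, suppose that $\rho=a(x,y)|x-y|^\alpha$, where $a$ is bounded and is continuous at $(u,u)$ for almost every $u$. Then, almost surely and in expectation,
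\[
\frac{L_N(\mu_\rho)}{N^{1/(\alpha+2)}}\longrightarrow c_\alpha\int_0^1a(u,u)^{1/(\alpha+2)}\,du .
\]
\end{theorem}

\subsection{Concentration around the mean}

We pass between $L_N$ and its mean with the inequality of Boucheron, Lugosi and Massart for self-bounding functions.

\begin{theorem}[\cite{BLM00}]\label{th:BLM}
Let $Z\ge0$ be a function of independent variables $\xi_1,\dots,\xi_n$. Suppose that for each $i$ there is a function $Z_i$ of $(\xi_j)_{j\ne i}$ such that $0\le Z-Z_i\le1$ and $\sum_i(Z-Z_i)\le Z$. Then, for all $z,s>0$,
\[
\bE[z^Z]\le\exp\big((z-1)\bE[Z]\big)
\qquad\text{and}\qquad
\bP\big(|Z-\bE[Z]|\ge s\big)\le2\exp\Big(-\frac{s^2}{2\bE[Z]+s}\Big).
\]
\end{theorem}

This applies to $Z=L_N$, with $Z_i$ computed after deleting the $i$-th point. Indeed $Z-Z_i=1$ only if that point lies in every largest increasing subset. Hence $L_N/\bE[L_N]\to1$ in probability as soon as $\bE[L_N]\to\infty$. Moreover, if $\bE[L_N]/N^\theta$ has a finite limit for some $\theta>0$, then $L_N/N^\theta$ has the same limit almost surely, by the Borel--Cantelli lemma. It is therefore enough to study expectations.

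\subsection{Discussion}

\noindent\textit{Logarithmic factors.}
Theorems~\ref{th:corner}--\ref{th:diagonal} show that no logarithm is needed in Theorem~\ref{th:dubach}. Logarithms do appear for the reference permutons of \cite[Proposition 2.4]{Dub23}. These put uniform masses $u_k\propto k^{-\beta}\log(k+1)^\gamma$, with $\gamma\ge0$, on an increasing sequence of squares. By Theorem~\ref{th:ulam} and Lemma~\ref{lem:poisson} below, $\bE[L_N]$ then has order $\sum_k\min(Nu_k,\sqrt{Nu_k})$. This is $\Theta\big((N\log^\gamma N)^{1/\beta}\big)$ if $1<\beta<2$, and $\Theta\big(\sqrt N\log^{1+\gamma/2}N\big)$ if $\beta=2$.

\medskip
\noindent\textit{What remains open.}
When $\kappa^*_\mu(N)$ is much larger than $\kappa_\mu(N)$, we do not determine the order of $\bE[L_N]$ for an individual measure. Theorem~\ref{th:optimal} shows that this would require a finer invariant than the profile. The theorem of Park and Pham \cite{PP24} describes expected suprema of positive empirical processes in terms of abstract covers, but we do not know how to turn it into such a geometric invariant. We also have no closed formula for $c_\alpha$ or $G$.

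\subsection{Proof method and organization of the paper}

Section~\ref{sec:profile} proves Theorem~\ref{th:main} and its corollary. Counting monotone paths in a grid is a classical device, used in particular in \cite[Section 6]{Dub23}. Covering a family of sets at successive scales is the bracketing method of empirical process theory \cite{Dud78}. The new ingredient is Lemma~\ref{lem:refine}. There the grid is adapted to the region where an increasing set is already known to lie, which lets the profile control both the mass of the next region and the number of choices for it.

Section~\ref{sec:poisson} gathers comparison tools for Poisson processes. They rest on Hammersley's superadditivity argument \cite{Ham72} and on a decomposition into diagonal blocks, of the kind used in \cite{BP15,DJP18}. Section~\ref{sec:extremal} proves Theorem~\ref{th:optimal}; the hierarchical permuton $\mu^+$ built there is in the spirit of the generalized random energy model \cite{Der85}. Section~\ref{sec:densities} proves the laws of large numbers. Among these, only the criterion of Theorem~\ref{th:corner} relies on Theorem~\ref{th:main}.

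\section{Bounds on LIS from the profile}\label{sec:profile}

In this section we fix a pre-permuton $\mu$ and write $\kappa:=\kappa_\mu$ and $k_i:=\kappa(2^i)$.

\subsection{A covering lemma}

\begin{lemma}\label{lem:refine}
Let $t\ge1$, let $n\ge1$ be an integer, and let $S\subset\sq$ be a Borel set with $\mu(S)\le n/t$. There is a family of at most $4^n$ Borel subsets of $S$, each of mass at most $6\kappa(t)/t$, such that every finite increasing subset of $S$ is contained in one of them.
\end{lemma}

\begin{proof}
Call $\mu(S\cap B)$ the \emph{weight} of a set $B$. Since the marginals have no atoms, we can partition the square into $n$ columns of weight at most $1/t$, and also into $n$ rows of weight at most $1/t$. In the resulting grid, a \emph{path} is a sequence of cells going from the bottom left cell to the top right cell by steps to the right or upwards. There are $\binom{2n-2}{n-1}\le4^n$ paths, and the cells met by an increasing set all lie on a common path. Our family consists of the intersections of $S$ with the paths. It remains to bound the weight of a path.

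Say that a cell of the path is \emph{horizontal} if it is the first cell or is entered by a step to the right, and \emph{vertical} otherwise. The horizontal cells of a given row, if there are any, form a rectangle of weight at most $1/t$. Each column contains exactly one horizontal cell. Hence these rectangles, listed from the bottom row upwards, form an increasing sequence.

Go through this sequence and gather consecutive rectangles into groups, closing a group as soon as its weight reaches $1/t$. Each closed group has weight less than $2/t$, and the unfinished group has weight less than $1/t$. The smallest rectangles containing the closed groups form an increasing sequence, and each has mass at least $1/t$. So there are at most $\kappa(t)$ closed groups, and the horizontal cells have total weight at most $(2\kappa(t)+1)/t$.

Each row contains at most one vertical cell, so the same argument applies to the vertical cells, with rows and columns exchanged. The path therefore has weight at most $(4\kappa(t)+2)/t\le6\kappa(t)/t$.
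\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

For the lower bound, take an increasing sequence of $\kappa(N)$ rectangles of mass at least $1/N$. Each contains a sampled point with probability at least $1-(1-1/N)^N\ge1-e^{-1}$. Choosing one point in each occupied rectangle almost surely gives an increasing set.

For the upper bound, we build families $\cF_0,\cF_1,\dots$ of Borel sets such that every finite increasing subset of $\sq$ lies in a member of $\cF_i$, and
\begin{equation}\label{eq:families}
\mu(S)\le6k_i2^{-i}\quad\text{for all }S\in\cF_i,\qquad\qquad\log_2|\cF_i|\le24\,(k_0+\dots+k_{i-1}).
\end{equation}
Start with $\cF_0:=\{\sq\}$. To obtain $\cF_{i+1}$, apply Lemma~\ref{lem:refine} to each $S\in\cF_i$, with $t=2^{i+1}$ and $n=12k_i$. This multiplies the number of sets by at most $4^{12k_i}$, so \eqref{eq:families} is preserved.

Now fix $M\ge0$ and put $z:=1+2^M/N$. Let $N_S$ be the number of sampled points in $S$, so that $L_N\le\max_{S\in\cF_M}N_S$. By Jensen's inequality and \eqref{eq:families},
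\[
z^{\bE[L_N]}\le\sum_{S\in\cF_M}\bE\big[z^{N_S}\big]=\sum_{S\in\cF_M}\Big(1+\frac{2^M\mu(S)}N\Big)^N\le|\cF_M|\,e^{6k_M}.
\]
Taking logarithms gives $\bE[L_N]\log_2z\le24(k_0+\dots+k_M)$. Hence $\bE[L_N]\le24\kappa^*_\mu(N)$.

For the last inequality of the theorem, choose $M=\lfloor\log_2N\rfloor$. Then $\log_2z\ge1/2$, and $k_{M-j}\le\kappa(N/2^j)$ for $0\le j\le M$. \qed

\subsection{Proof of Corollary \ref{cor:main}}

Merging the rectangles of an increasing sequence in consecutive pairs shows that $\kappa(t)\ge\lfloor\kappa(2t)/2\rfloor$. In other words,
\begin{equation}\label{eq:doubling}
\kappa(2t)+1\le2(\kappa(t)+1).
\end{equation}
Let $K_i$ be the largest power of $2$ not exceeding $(k_i+1)/2$. By \eqref{eq:doubling},
\begin{equation}\label{eq:K}
K_0=1,\qquad K_{i+1}/K_i\in\{1,2\},\qquad K_i\le k_i\le4K_i .
\end{equation}
With the notation $H_M:=K_0+\dots+K_M$ and $\lambda_M:=\log_2(1+2^M/N)$, we get
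\begin{equation}\label{eq:star}
\inf_M H_M/\lambda_M\ \le\ \kappa^*_\mu(N)\ \le\ 4\inf_M H_M/\lambda_M .
\end{equation}

(i) If $\bE[L_N]=\cO(\varphi(N))$, then $\kappa(N)=\cO(\varphi(N))$ by the lower bound of Theorem~\ref{th:main}. Conversely, suppose that $\kappa(N)=\cO(\varphi(N))$. By \eqref{eq:doubling} we have $\kappa(t)\le3\kappa(\lfloor t\rfloor)\le C\varphi(t)$ for all real $t\ge1$, and thus $\kappa(N/2^j)\le C2^{-j\delta}\varphi(N)$. Theorem~\ref{th:main} gives, for every integer $r\ge0$,
\[
\bE[L_N]\le48\,r\,\kappa(N)+C2^{-r\delta}\varphi(N).
\]
The choice $r=0$ completes the equivalence for $\cO$. If $\bE[L_N]=\Theta(\varphi(N))$, a large fixed $r$ shows that $\kappa(N)$ is at least a constant times $\varphi(N)$. If $\kappa(N)=\Theta(\varphi(N))$, the lower bound on $\bE[L_N]$ is part of Theorem~\ref{th:main}.

(ii) For $q\ge0$, the integers $0\le m<n$ with $K_m=2^q$ form an interval, of cardinality $\ell_q$ say. Put $w_q:=\sum_{r\le q}2^{r-q}\ell_r$, so that $\sum_qw_q\le2n$. Let $m$ belong to the $q$-th interval and let $M$ be the last element of that interval. Then $H_M=2^qw_q\le\kappa(2^m)w_q$, and for $N=2^m$ we have $\lambda_M\ge(M-m+1)/2$. Theorem~\ref{th:main} and \eqref{eq:star} give
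\[
\bE[L_{2^m}]\le\frac{192\,w_q}{M-m+1}\,\kappa(2^m).
\]
The fraction exceeds $A$ for at most $192\,w_q/A$ values of $m$. Summing over $q$ proves the claim.

(iii) Take $m=\lfloor\log_2N\rfloor$, $j=\lceil\log_2m\rceil\ge2$ and $M=m+j$. Then \eqref{eq:K} gives $H_M\le(m+2^{j+1})K_m\le5m\,\kappa(N)$, while $\lambda_M\ge j-1$. \qed

\section{Comparison of Poisson processes}\label{sec:poisson}

\subsection{Preliminaries}

Let $\nu$ be a finite measure on $\bR^2$ with atomless marginals. We denote by $\cL(\nu)$ the expected size of the largest increasing subset of a Poisson process with intensity $\nu$, and we write $\cL(f)$ when $\nu$ has density $f$. This quantity is unchanged when $\nu$ is pushed forward by a translation, a dilation or a half-turn.

\begin{lemma}\label{lem:poisson}
\begin{enumerate}[label=(\roman*)]
\item $\cL$ is monotone and countably subadditive. It is additive over measures carried by an increasing sequence of rectangles.
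\item $\cL(\nu)\le\nu(\bR^2)$, and $|\cL(f_1)-\cL(f_2)|\le\|f_1-f_2\|_{L^1}$.
\item If $f\le b$ and $f$ vanishes outside a square of side $s$, then $\cL(f)\le Cs\sqrt b$, with $C$ universal.
\item For every pre-permuton $\mu$, we have $|\cL(N\mu)-\bE[L_N(\mu)]|\le\bE[L_N(\mu)]/\sqrt N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) follows from the superposition of independent Poisson processes. The first bound in (ii) counts all the points, and the second follows from it and from (i). Point (iii) follows from (i), Theorem~\ref{th:ulam} and Jensen's inequality.

For (iv), note that $\bE[L_n]$ is non-decreasing in $n$. Deleting a uniformly chosen point shows that $\bE[L_{n-1}]\ge(1-1/n)\bE[L_n]$, so $\bE[L_n]/n$ is non-increasing. Consequently $|\bE[L_n]-\bE[L_N]|\le|n-N|\,\bE[L_N]/N$ for all $n\ge0$. Average this over a Poisson variable $n$ of mean $N$.
\end{proof}

Splitting $h$ at $|w|=A$ and applying (i)--(iii), we obtain the first of the following relations. The second comes from a dilation by $s>0$:
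\begin{equation}\label{eq:gbounds}
g(h)\le\int_{-A}^Ah+C\sup_{|w|>A}\sqrt{h(w)},\qquad\qquad g\big(w\mapsto s^2h(sw)\big)=s\,g(h).
\end{equation}
In particular $c_\alpha<\infty$ and $G(v)\le C\min(v,\sqrt v)$.

\subsection{Intensities varying slowly along the diagonal}

\begin{lemma}\label{lem:glue}
Let $I$ be a compact interval, let $b_N\to\infty$, and let $f_N\ge0$ vanish outside $(b_NI)^2$. Assume that:
\begin{enumerate}[label=(\alph*)]
\item $f_N(x,y)\le\bar h(y-x)$ for $x\neq y$, where $\bar h$ is locally integrable and tends to $0$ at $\pm\infty$;
\item for almost every $u\in I$ there is a function $h_u$ such that $f_N(t_N+x,t_N+y)\to h_u(y-x)$ whenever $x\ne y$ and $t_N/b_N\to u$.
\end{enumerate}
Then $\cL(f_N)/b_N\to\int_Ig(h_u)\,du$.
\end{lemma}

\begin{proof}
Fix $T,A>0$. Cut $b_NI$ into $n=\lfloor b_N|I|/T\rfloor$ intervals of length $T$ and a shorter leftover interval. Let $Q_1,\dots,Q_n$ be the diagonal squares of side $T$ over these intervals, and let $Q$ be their union. Set $F_N(u):=\cL(f_N\one_{Q_j})$ if $(b_Nu,b_Nu)$ is interior to $Q_j$, and $F_N(u):=0$ otherwise. For almost every $u$ we have $F_N(u)\to g_T(h_u)$, by (a), (b), dominated convergence and Lemma~\ref{lem:poisson}(ii). Also $F_N\le g_T(\bar h)$. By additivity,
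\[
\frac{\cL(f_N\one_Q)}{b_N}=\frac1T\int_IF_N(u)\,du\longrightarrow\int_I\frac{g_T(h_u)}T\,du .
\]

We now bound the contribution of the complement of $Q$. The part where $|y-x|>A$ contributes at most $Cb_N|I|\sup_{|w|>A}\bar h(w)^{1/2}$, by Lemma~\ref{lem:poisson}(iii). If $|w|\le A$ and $(x,x+w)\in(b_NI)^2\setminus Q$, then either $x$ and $x+w$ are separated by one of the $n$ cuts, or both lie in the leftover interval. So the part where $|y-x|\le A$ has mass at most $(nA+T)\int_{-A}^A\bar h$. Therefore
\[
\limsup_{N\to\infty}\left|\frac{\cL(f_N)}{b_N}-\int_I\frac{g_T(h_u)}T\,du\right|\le C|I|\sup_{|w|>A}\sqrt{\bar h(w)}+\frac{|I|A}T\int_{-A}^A\bar h .
\]
Since $g_T(h_u)/T\le g(\bar h)<\infty$, the integral over $I$ tends to $\int_Ig(h_u)\,du$ as $T\to\infty$. We conclude by letting $T\to\infty$ and then $A\to\infty$.
\end{proof}

\section{Study of two extremal permutons}\label{sec:extremal}

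We now prove Theorem~\ref{th:optimal}. We keep the notation $K_i$, $H_M$ and $\lambda_M$ of \eqref{eq:K} and \eqref{eq:star}. By \eqref{eq:doubling}, it suffices to compare profiles at powers of $2$.

Call a level $i\ge1$ \emph{increasing} if $K_i=2K_{i-1}$, and \emph{decreasing} otherwise. The unit square is the only square of level $0$. Each square of level $i-1$ has two children of level $i$. They are its south-west and north-east quarters if $i$ is increasing, and its north-west and south-east quarters if $i$ is decreasing. On each axis, the $2^i$ squares of level $i$ project onto the $2^i$ dyadic intervals. By induction, a longest increasing sequence of squares of level $i$ has $K_i$ terms.

\subsection{The permuton attaining the upper bound}

Let $\mu^+$ give mass $2^{-i}$ to every square of level $i$. Equivalently, $x$ is uniform and $y$ is obtained by flipping the binary digits of $x$ at the decreasing levels. This is a permuton.

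Clearly $\kappa_{\mu^+}(2^i)\ge K_i$. Conversely, the four sides of a rectangle cut through at most four squares of level $i+3$. A rectangle of mass at least $2^{-i}$ therefore contains a square of that level, and $\kappa_{\mu^+}(2^i)\le K_{i+3}\le8K_i$. Thus $\kappa_{\mu^+}\asymp\kappa_\mu$, and Theorem~\ref{th:main} gives $\bE[L_N(\mu^+)]\le192\,\kappa^*_\mu(N)$. The reverse inequality will follow from the next lemma.

\begin{lemma}\label{lem:plus}
If $K_M\lambda_M\le H_M$, then $\bE[L_N(\mu^+)]\ge K_M/90$.
\end{lemma}

\begin{proof}
Consider a Poisson process with intensity $N\mu^+$. The squares of level $M$ are occupied independently. Let $Z$ be the length of a longest increasing sequence of occupied squares of level $M$. By Lemma~\ref{lem:poisson}(iv),
\[
\bE[Z]\le\cL(N\mu^+)\le2\,\bE[L_N(\mu^+)].
\]
For $0\le l\le M$, let $\pi_l$ be the probability that a given square of level $l$ contains an increasing sequence of $K_M/K_l$ occupied squares of level $M$, which is the largest possible number. Put $\psi_l:=K_l\log_2(1/\pi_l)$. The inequality $1-e^{-x}\ge x/(1+x)$ gives $\pi_M\ge2^{-\lambda_M}$. Hence $\psi_M\le K_M\lambda_M\le H_M$.

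If level $l$ is increasing, then $\pi_{l-1}=\pi_l^2$, so $\psi_{l-1}=\psi_l$. If it is decreasing, then $1-\pi_{l-1}=(1-\pi_l)^2$. Let $l,\dots,l+r$ be all the levels up to $M$ at which the sequence $(K_i)$ takes a given value $K$. The levels $l+1,\dots,l+r$ are decreasing, so
\[
\pi_l=1-(1-\pi_{l+r})^{2^r}\ge\tfrac12\min(1,2^r\pi_{l+r}).
\]
It follows that
\[
\psi_l\le(\psi_{l+r}-rK)_++K\le\big(\psi_{l+r}-(r+1)K\big)_++2K .
\]
Apply this successively for $K=K_M,K_M/2,\dots,1$, using that $(x_++b-c)_+\le(x-c)_++b$ for $b,c\ge0$. The terms $(r+1)K$ add up to $H_M$, so
\[
\psi_0\le(\psi_M-H_M)_++4K_M=4K_M .
\]
This means that $\bP(Z\ge K_M)\ge2^{-4K_M}$. Theorem~\ref{th:BLM} applies to $Z$, with $Z_i$ computed after emptying the $i$-th square. Taking $z=32$ yields
\[
2^{K_M}\le\bE\big[32^Z\big]\le e^{31\,\bE[Z]},
\]
whence $\bE[Z]\ge K_M/45$.
\end{proof}

Write $\Lambda:=\bE[L_N(\mu^+)]\ge1$. Suppose first that $K_M>90\Lambda$ for some $M$, and take the smallest such $M$, which is positive. By Lemma~\ref{lem:plus},
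\[
H_M/\lambda_M<K_M\le2K_{M-1}\le180\Lambda .
\]
If there is no such $M$, then $H_M/\lambda_M\le90\Lambda(M+1)/\lambda_M$ for all $M$, and this bound tends to $90\Lambda$. In both cases \eqref{eq:star} gives $\kappa^*_\mu(N)\le720\Lambda$, as required.

We turn to the last assertion of Theorem~\ref{th:optimal}. The construction of $\mu^+$, the bounds on its profile and Lemma~\ref{lem:plus} make sense for any choice of increasing and decreasing levels. For each $m=4^r$ with $r\ge1$, declare the levels in $(m/2,m]$ decreasing and those in $(m,2m]$ increasing. Let $N=2^m$, let $j$ be the largest integer with $2^j(j+1)\le m/2$, and let $M=m+j$. Then
\[
K_M\lambda_M\le2^j(j+1)K_m\le mK_m/2\le H_M .
\]
So $\bE[L_N(\mu^+)]\ge2^jK_m/90$, which has order $\kappa_{\mu^+}(N)\log N/\log\log N$.

\subsection{The permuton attaining the lower bound}

Declare the unit square \emph{active}. At an increasing level, both children of an active square are active. At a decreasing level, only the south-east child is active, and the north-west child is called \emph{frozen}. Frozen squares are not subdivided. Let $\mu^-$ give mass $2^{-i}$ to each active or frozen square of level $i$, the mass of a frozen square being spread uniformly on its decreasing diagonal. Again $y$ is obtained from a uniform $x$ by flipping binary digits, and each flip depends only on the earlier digits. Hence $\mu^-$ is a permuton.

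The $K_i$ active squares of level $i$ form an increasing sequence, so $\kappa_{\mu^-}(2^i)\ge K_i$. Now let $m=\lceil\log_2N\rceil$. On average, $NK_m2^{-m}\le K_m$ sampled points fall in the active squares of level $m$. All other points fall in frozen squares of level at most $m$, and an increasing set has at most one point in each of these.

Consider two distinct frozen squares of level at most $m$, both met by the same increasing set. Their parents cannot be nested, since one frozen square would then lie to the north-west of the other. So the parents have disjoint interiors. Each parent contains an active square of level $m$, so an increasing set meets at most $K_m$ such frozen squares. We conclude that
\[
\bE[L_N(\mu^-)]\le2K_m .
\]
With the lower bound of Theorem~\ref{th:main}, this gives $\kappa_{\mu^-}(N)\asymp\bE[L_N(\mu^-)]\asymp K_m\asymp\kappa_\mu(N)$. The proof of Theorem~\ref{th:optimal} is complete. \qed

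\section{Study of divergent densities}\label{sec:densities}

By Lemma~\ref{lem:poisson}(iv) and the remarks following Theorem~\ref{th:BLM}, it suffices in each case to find the asymptotics of $\cL(N\rho)$. This quantity is monotone in $\rho$ and makes sense whether or not $\rho$ integrates to $1$.

\subsection{Proof of Theorem \ref{th:corner}}

We first check that, for every continuous $f\ge0$ on $\sq$,
\begin{equation}\label{eq:continuous}
\cL(Nf)/\sqrt N\longrightarrow2J(f).
\end{equation}
When $f$ is positive and $C^1$, this follows from Theorem~\ref{th:DZ} after normalization. In general, choose a polynomial $P$ with $f<P\le f+\varepsilon$. Then $0\le\cL(NP)-\cL(Nf)\le C\sqrt{N\varepsilon}$ by Lemma~\ref{lem:poisson}. Also $0\le J(P)-J(f)\le\sqrt\varepsilon$, because $\int_0^1\sqrt{\gamma'}\le1$. Letting $\varepsilon\to0$ proves \eqref{eq:continuous}.

Let $\chi$ be a continuous non-decreasing function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
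\[
\rho_\delta:=\rho\cdot\chi\big(2\max(1-x,1-y)/\delta\big),\qquad
\tilde\rho_\delta:=\rho\cdot\chi\big(\min(1-x,1-y)/\delta\big).
\]
Both functions are continuous on $\sq$, and both increase to $\rho$ on $[0,1)^2$ as $\delta$ decreases to $0$. Since $\gamma'=0$ almost everywhere on $\{\gamma=1\}$, monotone convergence shows that $J(\rho_\delta)$ and $J(\tilde\rho_\delta)$ tend to $J(\rho)$. The function $\tilde\rho_\delta$ vanishes outside $[0,1-\delta]^2$, and $\rho_\delta=\rho$ outside $[1-\delta,1]^2$. So Lemma~\ref{lem:poisson}(i) gives
\begin{equation}\label{eq:sandwich}
\cL(N\tilde\rho_\delta)+\cL(N\mu_\delta)\le\cL(N\rho)\le\cL(N\rho_\delta)+\cL(N\mu_\delta).
\end{equation}

Set $E(\delta):=\limsup_N\cL(N\mu_\delta)/\sqrt N$. Suppose that $E(\delta)\to0$. By \eqref{eq:continuous} and \eqref{eq:sandwich},
\[
2J(\rho)\le\liminf_N\frac{\cL(N\rho)}{\sqrt N}\le\limsup_N\frac{\cL(N\rho)}{\sqrt N}\le2J(\rho_\delta)+E(\delta).
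\]
The right-hand side is finite for small $\delta$ and tends to $2J(\rho)$, which proves (a). Conversely, if (a) holds, then $\cL(N\rho)/\sqrt N\to2J(\rho)$, and the first inequality of \eqref{eq:sandwich} gives $E(\delta)\le2J(\rho)-2J(\tilde\rho_\delta)\to0$. Thus (a) is equivalent to $E(\delta)\to0$.

Let $m$ be the total mass of $\mu_\delta$; we may assume $m>0$. Apply Theorem~\ref{th:main} to the pre-permuton $\mu_\delta/m$ with $\lceil mN\rceil$ points. For $N\ge1/m$ this yields the second of the inequalities
\[
(1-e^{-1})\,\kappa_{\mu_\delta}(N)\le\cL(N\mu_\delta)\le96\sum_{j\ge0}\kappa_{\mu_\delta}(2N/2^j).
\]
The first follows by counting occupied rectangles, as in Section~\ref{sec:profile}. Since $\kappa_{\mu_\delta}(t)\le t$, the terms whose argument is below any fixed threshold have a bounded sum. Hence $E(\delta)\asymp\limsup_t\kappa_{\mu_\delta}(t)/\sqrt t$, and (a) is equivalent to (b).

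Finally, suppose that $\rho=\cO(d^\alpha)$ with $\alpha>-2$. The shells $\{2^{-j}\delta<d\le2^{1-j}\delta\}$, for $j\ge0$, cover $[1-\delta,1]^2$ except for its corner. Lemma~\ref{lem:poisson}(iii), applied to each shell, gives
\[
E(\delta)\le C\sum_{j\ge0}(2^{-j}\delta)^{1+\alpha/2}\le C\delta^{1+\alpha/2},
\]
which tends to $0$. \qed

\subsection{Proof of Theorem \ref{th:pinched}}

After a half-turn, the singularity is at the origin and $d=x+y$. Write $\rho_0:=d^{-p}\exp(-c|x-y|d^{-p})$. We prove the limit for $\rho=a\rho_0$, without assuming that $\rho$ is normalized. The first assertion then follows by monotonicity. Indeed, in case (B) we have $C^{-1}\one_{\{d<\delta\}}\rho_0\le\rho\le C\rho_0$ for some $C,\delta>0$.

Note that $p>2$. Put $r:=N^{-1/p}$ and $b_N:=Nr=N^{1/\beta}$, and fix $0<\eta<1$. The main contribution comes from the square $W:=[\eta r,r/\eta]^2$. After a dilation by $N$, the intensity $N\rho\one_W$ becomes, for large $N$,
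\[
f_N(x,y)=a(x/N,y/N)\,D^{-p}\exp\big(-c|x-y|D^{-p}\big)\quad\text{on }(b_NI)^2,
\]
where $D:=(x+y)/b_N$ and $I:=[\eta,1/\eta]$. Since $2\eta\le D\le2/\eta$, Lemma~\ref{lem:glue} applies with
\[
\bar h(w)=(\sup a)(2\eta)^{-p}e^{-c|w|(\eta/2)^p},\qquad h_u(w)=a_0(2u)^{-p}e^{-c|w|(2u)^{-p}}.
\]
It gives $\cL(N\rho\one_W)/b_N\to\int_\eta^{1/\eta}g(h_u)\,du$.

A point outside $W$ satisfies $d>r/\eta$ or $\min(x,y)<\eta r$. In the first region we use $\rho\le Cd^{-p}$ on dyadic shells. By Lemma~\ref{lem:poisson}(iii), this region contributes at most
\[
C\sqrt N\sum_{j\ge0}(2^jr/\eta)^{1-p/2}\le C\eta^{p/2-1}b_N .
\]
For the second region, we check that $\rho_0$ has bounded marginal densities. If $y\le3x$, then $x\le d\le4x$, so
\[
\int_0^{\min(3x,1)}\rho_0(x,y)\,dy\le x^{-p}\int_\bR e^{-c|w|(4x)^{-p}}\,dw=\frac{2\cdot4^p}c .
\]
If $y>3x$, then $|x-y|\ge d/2$, so $\rho_0\le d^{-p}\exp(-cd^{1-p}/2)$, which is bounded. By Lemma~\ref{lem:poisson}(ii), the second region therefore contributes at most $CN\eta r=C\eta b_N$.

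The constants in these two bounds do not depend on $\eta$. Letting $\eta\to0$, we obtain $\cL(N\rho)/b_N\to\int_0^\infty g(h_u)\,du$. The scaling relation \eqref{eq:gbounds}, with $s=(2u)^p/c$, gives
\[
g(h_u)=\frac{a_0\,G(v)}{c\,v},\qquad\text{where}\quad v:=\frac{a_0(2u)^p}{c^2}.
\]
Changing variables from $u$ to $v$ yields the announced constant. It is finite because $G(v)\le C\min(v,\sqrt v)$ and $1/2<1/\beta<1$. \qed

\subsection{Proof of Theorem \ref{th:diagonal}}

Let $\rho=a(x,y)|x-y|^\alpha$, not necessarily normalized, and put $b_N:=N^{1/(\alpha+2)}$. After a dilation by $b_N$, the intensity $N\rho$ becomes
\[
f_N(x,y)=a(x/b_N,y/b_N)\,|x-y|^\alpha\quad\text{on }[0,b_N]^2 .
\]
Lemma~\ref{lem:glue} applies with $I=[0,1]$, $\bar h(w)=(\sup a)|w|^\alpha$ and $h_u(w)=a(u,u)|w|^\alpha$. The scaling relation \eqref{eq:gbounds} gives $g(h_u)=c_\alpha\,a(u,u)^{1/(\alpha+2)}$, which proves the limit.

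In case (C), the density lies between $C^{-1}\one_{\{|x-y|<\delta\}}|x-y|^\alpha$ and $C|x-y|^\alpha$ for some $C,\delta>0$. The limit just proved applies to both functions and is positive for both. Hence $\bE[L_N(\mu_\rho)]=\Theta(N^{1/(\alpha+2)})$. \qed

\begin{thebibliography}{ABBDS25}

\bibitem[ABBDS25]{ABBDS25}
A.~Adhikari, J.~Borga, T.~Budzinski, W.~Da~Silva and D.~S\'enizergues.
The longest increasing subsequence of Brownian separable permutons. arXiv:2506.19123, 2025.

\bibitem[BD26]{BD26}
J.~Borga and V.~Dubach.
The longest increasing subsequences of Luce permutations and permutons. arXiv:2610.30382, 2026.

\bibitem[BDG24]{BDG24}
J.~Borga, W.~Da~Silva and E.~Gwynne.
Power-law bounds for increasing subsequences in Brownian separable permutons and homogeneous sets in Brownian cographons. \emph{Adv. Math.} 439, 2024.

\bibitem[BFW26]{BFW26}
J.~Borga, V.~F\'eray and P.~Winkler.
Permutons. arXiv:2611.12104, 2026.

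\bibitem[BLM00]{BLM00}
S.~Boucheron, G.~Lugosi and P.~Massart.
A sharp concentration inequality with applications. \emph{Random Structures Algorithms} 16:277--292, 2000.

\bibitem[BP15]{BP15}
N.~Bhatnagar and R.~Peled.
Lengths of monotone subsequences in a Mallows permutation. \emph{Probab. Theory Related Fields} 161:719--780, 2015.

\bibitem[CEH14]{CEH14}
J.~Calder, S.~Esedo\=glu and A.~O.~Hero.
A Hamilton--Jacobi equation for the continuum limit of nondominated sorting. \emph{SIAM J. Math. Anal.} 46:603--638, 2014.

\bibitem[Der85]{Der85}
B.~Derrida.
A generalization of the random energy model which includes correlations between energies. \emph{J. Physique Lett.} 46:401--407, 1985.

\bibitem[DJP18]{DJP18}
P.~S.~Dey, M.~Joseph and R.~Peled.
Longest increasing path within the critical strip. arXiv:1808.08407, 2018.

\bibitem[Dub23]{Dub23}
V.~Dubach.
Locally uniform random permutations with large increasing subsequences. \emph{Combinatorial Theory} 3, 2023. arXiv:2301.07658.

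\bibitem[Dub24]{Dub24}
V.~Dubach.
Increasing subsequences of linear size in random permutations and the Robinson--Schensted tableaux of permutons. \emph{Random Structures Algorithms}, 2024. arXiv:2307.05768.

\bibitem[Dud78]{Dud78}
R.~M.~Dudley.
Central limit theorems for empirical measures. \emph{Ann. Probab.} 6:899--929, 1978.

\bibitem[DZ95]{DZ95}
J.-D.~Deuschel and O.~Zeitouni.
Limiting curves for i.i.d. records. \emph{Ann. Probab.} 23:852--878, 1995.

\bibitem[Ham72]{Ham72}
J.~M.~Hammersley.
A few seedlings of research. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~1, 345--394, 1972.

\bibitem[LS77]{LS77}
B.~F.~Logan and L.~A.~Shepp.
A variational problem for random Young tableaux. \emph{Adv. Math.} 26:206--222, 1977.

\bibitem[PP24]{PP24}
J.~Park and H.~T.~Pham.
On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes. \emph{Ann. of Math.} 199:1293--1321, 2024.

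\bibitem[Sj\"o23]{Sjo23}
J.~Sj\"ostrand.
Monotone subsequences in locally uniform random permutations. \emph{Ann. Probab.} 51:1502--1547, 2023.

\bibitem[VK77]{VK77}
A.~M.~Vershik and S.~V.~Kerov.
Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux. \emph{Dokl. Akad. Nauk SSSR} 233:1024--1027, 1977.

\end{thebibliography}

\end{document}
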